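\documentclass[10pt]{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr C}
\newcommand{\sD}{\mathscr D}
\newcommand{\sF}{\mathscr F}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Fun}{\mathrm{Fun}}
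\newcommand{\Map}{\mathrm{Map}}
\newcommand{\map}{\mathrm{map}}
\newcommand{\CMon}{\mathrm{CMon}}
\newcommand{\Mach}{\mathrm{Mach}}
\newcommand{\Del}{\mathrm{Del}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\rtarr}{\longrightarrow}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{The uniqueness of equivariant infinite loop space machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
May, Merling, and Osorno proved that two particular equivariant infinite loop space machines, the Segal machine and the operadic machine, agree. We prove that all machines agree. More precisely, let $G$ be a compact Lie group, $U$ a $G$-universe, and $\sC$ an $N_\infty$ operad. The $\infty$-category of machines from $\sC$-algebras to $G$-spectra indexed on $U$ is contractible if the orbits in $U$ of all subgroups of $G$ are finite and $\sC$-admissible, and it is empty otherwise. The only axiom imposed on a machine is the group completion property.

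For finite groups this gives the May--Thomason uniqueness theorem for genuine $G$-spectra, including its point-set form. For compact Lie groups it shows that the known restriction to isotropy groups of finite index is necessary. We also prove, with no restriction on the universe, that connective $G$-spectra admit only one self-functor that preserves zeroth spaces.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An infinite loop space machine turns spaces with a coherently commutative product into spectra. Nonequivariantly, it does not matter which machine one uses. May and Thomason \cite{MT} showed that a single axiom, the group completion property, forces any machine to be equivalent to that of Segal \cite{Seg}. Gepner, Groth, and Nikolaus \cite{GGN} later gave an account of this in terms of universal properties.

When a group $G$ acts, there is more to construct. A classical (or naive) $G$-spectrum records deloopings by spheres with trivial action. A $G$-spectrum indexed on a universe $U$ records deloopings by the spheres $S^V$ for all $V\subset U$, and it is called genuine if $U$ is complete. The extra deloopings produce transfers, about which the group completion axiom says nothing. It is therefore not clear that the axiom should determine them.

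For finite $G$, genuine machines were built by Shimakawa \cite{Shim}, following Segal, and operadically by Costenoble and Waner \cite{CW} and Guillou and May \cite{GM}. May, Merling, and Osorno defined what a genuine machine is in general \cite[Definition 0.6]{MMO} and pointed out that the argument of \cite{MT} does not apply to it. Their main theorem is that the Segal and operadic machines agree, and they prove it with an explicit homotopy built from the Steiner operads. They extend it to compact Lie groups for representations whose isotropy groups have finite index. This leaves open whether other machines exist, and whether the finite index restriction is forced. We settle both questions.

Let $G$ be a compact Lie group and let $\sC$ be an $N_\infty$ operad of $G$-spaces (Definition \ref{Ninf}). Write $\cM(\sC)$ for the $\infty$-category obtained from $\sC$-algebras by inverting the weak $G$-equivalences, $uX$ for the underlying $G$-space of an algebra $X$, and $\Sp_G^U$ for the $\infty$-category of $G$-spectra indexed on $U$.

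\begin{defn}\label{machine}
A \emph{machine} is a functor $E\colon\cM(\sC)\rtarr\Sp_G^U$ with connective values, together with a natural map of $G$-spaces $\nu\colon uX\rtarr\Omega^\infty EX$ that is a group completion on $H$-fixed points for all $H\subset G$. A map of machines is a natural transformation compatible with $\nu$. We write $\Mach(\sC,U)$ for the resulting $\infty$-category.
\end{defn}

We do not ask $E$ to be continuous, to preserve colimits, or to be part of a family of machines for the subgroups of $G$. We do not ask $\nu$ to respect operad actions or transfers.

Say that $U$ is \emph{$\sC$-admissible} if, for every $H\subset G$ and $v\in U$, the orbit $Hv$ is finite and is an admissible $H$-set for $\sC$.

\begin{mthm}\label{MAIN}
Let $G$ be a compact Lie group, $U$ a $G$-universe, and $\sC$ an $N_\infty$ operad. Then $\Mach(\sC,U)$ is contractible if $U$ is $\sC$-admissible, and it is empty otherwise.
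\end{mthm}

For finite groups and the complete universe, we deduce the exact analogue of the May--Thomason theorem in the language of \cite{MMO}. Their comparison theorem is the case in which $\bE$ is the operadic machine.

\begin{thm}\label{MT}
Let $G$ be finite and let $\xi\colon\sD\rtarr\sF$ be an $E_\infty$ $G$-category of operators. Let $\bE$ be any machine on $\mathbb F_\bullet$-special $\sD$-$G$-spaces, in the sense of \cite[Definition 0.6]{MMO}. Then $\bE X$ is joined to the Segal machine $\mathbb S_G\xi_*X$ by a natural chain of stable equivalences of orthogonal $G$-spectra. After weak equivalences are inverted, the space of natural equivalences compatible with the group completions is contractible.
\end{thm}

For a genuine $E_\infty$ operad all finite $H$-sets are admissible, so the main theorem has the following consequence.

\begin{cor}\label{Lie}
Let $\sC$ be a genuine $E_\infty$ operad for a compact Lie group $G$. There is a machine from $\sC$-algebras to $\Sp_G^U$ if and only if the identity component of $G$ acts trivially on $U$. When it exists, it is unique.
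\end{cor}

Thus a genuine machine for a group of positive dimension needs richer input than operad algebras. Theorem \ref{BPQ} shows that uniqueness persists for such input, provided that one machine on it satisfies the Barratt--Priddy--Quillen theorem. Here is the basic case.

\begin{thm}\label{rigid}
Let $G$ be a compact Lie group and let $U$ be any universe. The $\infty$-category of pairs consisting of an endofunctor $F$ of the connective objects of $\Sp_G^U$ and a natural equivalence of $G$-spaces $\Omega^\infty\simeq\Omega^\infty F$ is contractible.
\end{thm}

\subsection*{Outline and commentary}

Everything rests on the delooping theorem of Section \ref{secdel}. It concerns classical $G$-spectra $Z$ with values in an arbitrary stable $\infty$-category, and it gives a vanishing condition under which $Z$ has exactly one $V$-fold delooping. The idea is to sort the subgroups $H$ by $\dim V^H$. On each layer $\Omega^V$ is an ordinary loop functor, twisted by a local system, and so it is invertible. The vanishing condition says that there are no maps between the layers that could obstruct a delooping or deform one.

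In Section \ref{secabs} we take $Z$ to be the entire classical machine, regarded as a single classical $G$-spectrum with values in a functor category. The Yoneda lemma converts the vanishing condition into a property of the free algebras on orbits. We check that property in Section \ref{secop}, where we also prove nonexistence. Section \ref{secpt} returns to the point-set level. Two longer verifications about operads are postponed to Section \ref{sectech}.

The closest uniqueness statements known to us are the universal properties of $G$-spectra due to Nardin \cite{Nar} and, for compact Lie groups, Cnossen \cite{Cn}; see also \cite{CLL, Marc}. They concern parametrized functors, which come with coherently compatible functors for all subgroups. A machine carries no such structure, and the point of our theorem is that none is needed. Other recent work axiomatizes the monadic construction and extends it to orbital presheaves \cite{KMZ1, KMZ2}, completes the recognition principle for $V$-fold loop spaces \cite{Jur}, and builds Segal machines for incomplete universes \cite{Ban}. The last of these leaves the comparison with the operadic machine open; see Remark \ref{incomplete}.

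The existence assertion in Theorem \ref{MAIN} is essentially known from the operadic constructions in \cite{CW, GM, MMO}. Our proof produces it along with uniqueness and makes no use of the approximation theorem. For the circle group, failures of the two standard machines were found by Segal and by Blumberg \cite[Appendices B and C]{Blum}. Decomposing equivariant objects along families of subgroups is a standard method \cite{GrM, AMR}, and our treatment of the classical machine follows \cite{GGN}.

\subsection*{Omissions}

We do not treat multiplicative structure or targets that are not indexed on a universe. Theorem \ref{criterion} gives a sufficient condition for an input category to support a genuine machine for a compact Lie group, but we do not construct a new space level input that satisfies it.

\section{Preliminaries}\label{prelim}

\subsection{Preliminaries about $G$-spaces and group completions}

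Throughout, $G$ is a compact Lie group with identity component $G_0$, subgroups are closed, and spaces are compactly generated weak Hausdorff. We write $\cS$ and $\Sp$ for the $\infty$-categories of spaces and spectra, $\Map$ for mapping spaces, and $\map$ for mapping spectra. Functor categories with large domain are formed in a larger Grothendieck universe.

Let $\Orb$ be the orbit $\infty$-category of $G$. By Elmendorf's theorem, $\cS_G=\Fun(\Orb^{\op},\cS)$ is the localization of $G$-spaces at the weak $G$-equivalences. For a family $\cF$ of subgroups, $E\cF$ is its universal space and $\tilde E\cF$ is the cofiber of $E\cF_+\rtarr S^0$. We use Illman's theorem that a compact smooth $G$-manifold is a finite $G$-CW complex \cite{Ill}. The next lemma is standard.

\begin{lem}\label{orbits}
Let $\Sigma$ be a finite group and let $P$ be a $(G\times\Sigma)$-space that maps $\Sigma$-equivariantly to a Hausdorff free $\Sigma$-space. Then
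\[ (P/\Sigma)^H\cong\coprod_{[\alpha]}P^{\Gamma_\alpha}/C(\alpha), \]
where $\alpha$ runs over the conjugacy classes of homomorphisms $H\rtarr\Sigma$, $\Gamma_\alpha$ is the graph of $\alpha$, and $C(\alpha)$ is its centralizer. A weak $(G\times\Sigma)$-equivalence between such spaces induces a weak $G$-equivalence on $\Sigma$-orbits.
\end{lem}

\begin{proof}
A point of $P$ that lies over an $H$-fixed point is fixed by exactly one graph $\Gamma_\alpha$. The graph is closed, so $\alpha$ is continuous, and there are only finitely many such $\alpha$. The preimage of $(P/\Sigma)^H$ is therefore the disjoint union of the closed subspaces $P^{\Gamma_\alpha}$, which $\Sigma$ permutes by conjugation. This gives the formula. The maps $P^{\Gamma_\alpha}\rtarr P^{\Gamma_\alpha}/C(\alpha)$ are principal coverings, and the last statement follows.
\end{proof}

Our Hopf spaces are homotopy associative and commutative. A Hopf map $X\rtarr Y$ is a \emph{group completion} if $\pi_0Y$ is the Grothendieck group of $\pi_0X$ and $H_*(Y;k)=H_*(X;k)[\pi_0(X)^{-1}]$ for all fields $k$. A finite product of group completions is a group completion, by the K\"unneth theorem.

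Let $\CMon$ be the $\infty$-category of $E_\infty$ spaces. The functor $\Omega^\infty\colon\Sp\rtarr\CMon$ has a left adjoint $X\mapsto X^{\gp}$ with connective values. The unit $X\rtarr\Omega^\infty X^{\gp}$ is a group completion \cite{Seg, McS}.

\begin{lem}\label{gc}
Let $f\colon Y\rtarr Y'$ be a map of connective spectra and let $\nu\colon X\rtarr\Omega^\infty Y$ be a group completion. Then $\Omega^\infty f\circ\nu$ is a group completion if and only if $f$ is an equivalence.
\end{lem}

\begin{proof}
If the composite is a group completion, then $\Omega^\infty f$ is an isomorphism on $\pi_0$ and on homology with all field coefficients. Its source and target are simple, so it is an equivalence. The converse is clear.
\end{proof}

\subsection{Spectrum level preliminaries}

For a stable $\infty$-category $\cE$ with small limits, set
\[ \Cl_G(\cE)=\Fun(\Orb^{\op},\cE). \]
The $\infty$-category of classical $G$-spectra is $\Cl_G=\Cl_G(\Sp)$. An object $X$ of $\Cl_G(\cE)$ extends uniquely to a contravariant functor $A\mapsto X(A)$ on based $G$-spaces that takes colimits to limits. We write $X^H=X(G/H_+)$. Define $F(A,X)$ by $F(A,X)(B)=X(A\wedge B)$, and put $\Omega^VX=F(S^V,X)$.

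A universe $U$ always contains the trivial universe. Choose finite dimensional subrepresentations $0=V_0\subset V_1\subset\cdots$ with union $U$. The stable model category of orthogonal $G$-spectra indexed on $U$ is Quillen equivalent to that of prespectra, whose fibrant objects are the $\Omega$-prespectra, and one may index on a cofinal sequence (\cite[Chapter III]{MM}, \cite[\S I.2]{LMS}). Thus $\Sp_G^U$ is the limit of the tower of copies of the $\infty$-category of based $G$-spaces along the functors $\Omega^{V_{n+1}-V_n}$. This limit is already stable, and stabilization commutes with limits. Hence
\begin{equation}\label{tower}
\Sp_G^U\simeq\lim\big(\cdots\rtarr\Cl_G\xrightarrow{\ \Omega^{V_2-V_1}\ }\Cl_G\xrightarrow{\ \Omega^{V_1}\ }\Cl_G\big).
\end{equation}
The projection $i^*$ to the last term is the underlying classical $G$-spectrum. It is exact and conservative, and it preserves filtered colimits. We write $Y^H$ for $(i^*Y)^H$, and $Y$ is \emph{connective} if all $Y^H$ are connective.

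\subsection{Preliminaries about operads}

We use the $N_\infty$ operads of Blumberg and Hill \cite{BH}, with the usual point-set conventions.

\begin{defn}\label{Ninf}
An \emph{$N_\infty$ operad} is an operad $\sC$ of Hausdorff $G$-spaces with the following properties.
\begin{enumerate}[(i)]
\item $\sC(0)$ is a point, and the inclusion of the identity in $\sC(1)$ is a $G$-cofibration.
\item $\Sigma_n$ acts freely on $\sC(n)$, and $\sC(n)^G$ is nonempty.
\item $\sC(n)^\Gamma$ is empty or weakly contractible for each $\Gamma\subset G\times\Sigma_n$.
\end{enumerate}
For an $H$-set $S$ with $n$ elements, let $\sC(S)=\sC(n)\times_{\Sigma_n}\mathrm{Bij}(\{1,\dots,n\},S)$, with the diagonal action of $H$. We call $S$ \emph{admissible} if $\sC(S)^H$ is nonempty. The operad is a \emph{genuine $E_\infty$ operad} if all finite $H$-sets are admissible for all $H$.
\end{defn}

Algebras are assumed to have nondegenerate basepoints, as in \cite{MMO}. The free algebra on an unbased $G$-space $A$ is
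\[ \bC A=\coprod_{n\geq0}\sC(n)\times_{\Sigma_n}A^n. \]
By Lemma \ref{orbits}, $\bC$ preserves weak $G$-equivalences. Moreover, a point of $(\bC A)^H$ is a class $[c,a]$, where $c\in\sC(S)^H$ for an admissible $H$-set $S$ and $a\colon S\rtarr A$ is an $H$-map.

Sets with trivial action are admissible, and so are restrictions of admissible sets. We recall the other closure properties from \cite{BH}, with a proof that applies to compact Lie groups.

\begin{lem}\label{closure}
An $H$-subset of an admissible $H$-set is admissible. If $S\rtarr T$ is a map of finite $H$-sets and $T$ is admissible, then $S$ is admissible if and only if each fiber $S_t$ is an admissible $H_t$-set. In particular, finite disjoint unions of admissible sets are admissible.
\end{lem}

\begin{proof}
Inserting the point of $\sC(0)$ gives equivariant maps $\sC(S)\rtarr\sC(S')$ for $S'\subset S$. This proves the first statement and the forward implication. For the converse, pass to fixed points in the composition map $\sC(T)\times\prod_{t\in T}\sC(S_t)\rtarr\sC(S)$.
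\end{proof}

\section{The delooping theorem}\label{secdel}

In this section we fix a finite dimensional representation $V$ and a stable $\infty$-category $\cE$ with small limits. No operads or machines appear.

\subsection{The statement of the delooping theorem}

Put $d(H)=\dim V^H$. This function is invariant under conjugation and reverses inclusions. Let $\cP_H$ be the family of those $L\subset H$ with $d(L)>d(H)$. For $X\in\Cl_G(\cE)$, define
\[ R_V^HX=X(G_+\wedge_H\tilde E\cP_H). \]
For example, if $G$ has order two and $V$ is the sign representation, then $R_V^GX$ is the fiber of the map from fixed points to homotopy fixed points.

\begin{defn}
An object $Z\in\Cl_G(\cE)$ is \emph{$V$-separated} if
\[ \map_\cE(Z^K,R_V^HZ)=0\qquad\text{whenever } d(K)>d(H). \]
Let $\Del_V(Z)$ be the fiber of $\Omega^V\colon\Cl_G(\cE)\rtarr\Cl_G(\cE)$ over $Z$. Its objects are the pairs consisting of an object $X$ and an equivalence $\Omega^VX\simeq Z$.
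\end{defn}

Note that $K$ is not required to be subconjugate to $H$.

\begin{thm}\label{deloop}
If $Z$ is $V$-separated, then $\Del_V(Z)$ is contractible.
\end{thm}

\subsection{The filtration by dimension}

Let $\Orb_j\subset\Orb$ be the full subcategory of orbits $G/H$ with $d(H)=j$. We write $X|_j$ for the restriction of $X$ to $\Orb_j$.

For $o\in\Orb_j$, let $\xi(o)$ be the one-point compactification of the vector space of $G$-maps $o\rtarr V$. Thus $\xi(G/H)=S^{V^H}$. A map in $\Orb_j$ induces an injection between vector spaces of dimension $j$, hence an isomorphism. Using the inverse isomorphisms, we regard $\xi$ as a covariant continuous functor. It is a local system of $j$-spheres. Therefore the formula
\[ (\Omega^\xi T)(o)=F(\xi(o),T(o)) \]
defines a self-equivalence of $\Fun(\Orb_j^{\op},\cE)$; its inverse is the cotensor with the dual local system of spectra. The $G$-maps
\[ o_+\wedge\xi(o)\rtarr o_+\wedge S^V,\qquad (x,f)\mapsto(x,f(x)), \]
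are natural in $o\in\Orb_j$. They induce a natural transformation
\[ \rho_X\colon(\Omega^VX)|_j\rtarr\Omega^\xi(X|_j). \]

\begin{lem}\label{leading}
The fiber of $\rho_X$ at any orbit in $\Orb_j$ lies in the stable subcategory of $\cE$ generated by the $X^K$ with $d(K)>j$.
\end{lem}

\begin{proof}
The fiber at $G/H$ is $X(G_+\wedge_H(S^V/S^{V^H}))$. If $V'$ is the orthogonal complement of $V^H$, then $S^V/S^{V^H}\simeq\Sigma^{j+1}S(V')_+$. The unit sphere $S(V')$ is a finite $H$-CW complex whose isotropy groups lie in $\cP_H$.
\end{proof}

\begin{lem}\label{generate}
Let $\cL\subset\cE$ be a full stable subcategory closed under equivalences. Then $X^K\in\cL$ for all $K$ with $d(K)>j$ if and only if $(\Omega^VX)^K\in\cL$ for all such $K$.
\end{lem}

\begin{proof}
Lemma \ref{leading} gives a map $(\Omega^VX)^K\rtarr\Omega^{d(K)}X^K$ whose fiber is finitely built from the $X^L$ with $d(L)>d(K)$. The forward implication is immediate. The converse follows by downward induction on $d(K)$.
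\end{proof}

Let $\cF_j$ be the family of subgroups $H$ of $G$ with $d(H)\geq j$. Put $X_{\geq j}=F(E\cF_{j+},X)$, and define $X_j$ by the fiber sequence
\begin{equation}\label{layers}
X_j\rtarr X_{\geq j}\rtarr X_{\geq j+1}.
\end{equation}
Then $X_{\geq0}=X$, and $X_{\geq j}=0$ for $j>\dim V$. These constructions commute with $\Omega^V$. On restriction to a subgroup $H$ with $d(H)=j$, the space $E\cF_j$ becomes contractible and $E\cF_{j+1}$ becomes $E\cP_H$. Hence
\begin{equation}\label{layervalue}
X_j^H\simeq R_V^HX\qquad\text{if } d(H)=j.
\end{equation}

Call $Y$ \emph{pure of weight $j$} if $Y\simeq Y_{\geq j}$ via the natural map and $Y^K=0$ for $d(K)>j$. Each $X_j$ is pure of weight $j$, and $\Omega^V$ preserves purity.

\begin{lem}\label{pure}
Let $Y$ be pure of weight $j$.
\begin{enumerate}[(i)]
\item For any $X$, restriction is an equivalence $\map(X,Y)\rtarr\map(X|_j,Y|_j)$.
\item The map $\rho_Y$ is an equivalence, and $\Omega^V$ is a self-equivalence of the $\infty$-category of pure objects of weight $j$.
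\item Suppose that $\map_\cE(X^K,Y^H)=0$ whenever $d(K)>j=d(H)$. Then
\[ \Omega^V\colon\map(X,Y)\rtarr\map(\Omega^VX,\Omega^VY) \]
is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The object $X_{\geq j}$ is the right Kan extension of the restriction of $X$ to the orbits with isotropy in $\cF_j$. There are no maps $G/H\rtarr G/K$ with $d(H)<d(K)$, so right Kan extension from $\Orb_j$ to those orbits is extension by zero. Thus the pure objects of weight $j$ are exactly the right Kan extensions from $\Orb_j$. This proves (i) and shows that restriction identifies the pure objects with $\Fun(\Orb_j^{\op},\cE)$. By Lemma \ref{leading}, $\rho_Y$ is an equivalence. So $\Omega^V$ corresponds to $\Omega^\xi$ under this identification, which proves (ii).

For (iii), use (i) for $Y$ and for $\Omega^VY$, and then use $\rho_Y$. By the naturality of $\rho$, the map in question becomes the composite
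\[ \map(X|_j,Y|_j)\xrightarrow{\ \Omega^\xi\ }\map(\Omega^\xi X|_j,\Omega^\xi Y|_j)\xrightarrow{\ \rho_X^*\ }\map((\Omega^VX)|_j,\Omega^\xi Y|_j). \]
The first arrow is an equivalence. Let $Q$ be the fiber of $\rho_X$. By Lemma \ref{leading} and the hypothesis, $\map_\cE(Q(o),(\Omega^\xi Y|_j)(o'))=0$ for all $o,o'\in\Orb_j$. The spectrum $\map(Q,\Omega^\xi Y|_j)$ is a limit of these spectra, so it vanishes. Hence the second arrow is also an equivalence.
\end{proof}

\subsection{The proof of the delooping theorem}

\begin{proof}[Proof of Theorem \ref{deloop}]
Let $\cL_j\subset\cE$ consist of those $T$ such that $\map_\cE(T,Z_j^H)=0$ for all $H$ with $d(H)=j$. This is a stable subcategory. By \eqref{layervalue} and the hypothesis, it contains $Z^K$ for $d(K)>j$. We claim the following.
\begin{itemize}
\item[$(*)$] Suppose that $(\Omega^VX)^K\simeq Z^K$ for all $K$ with $d(K)>j$, and that $Y$ is pure of weight $j$ with $\Omega^VY\simeq Z_j$. Then $\map(X,Y)\rtarr\map(\Omega^VX,\Omega^VY)$ is an equivalence.
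\end{itemize}
Indeed, $X^K\in\cL_j$ for $d(K)>j$ by Lemma \ref{generate}, and $\Omega^jY^H\simeq Z_j^H$ for $d(H)=j$ by Lemma \ref{pure}(ii). So Lemma \ref{pure}(iii) applies.

Let $X$ and $Y$ be objects of $\Del_V(Z)$. Then $(*)$ applies to $X$ and each layer $Y_j$. By the finitely many fiber sequences \eqref{layers}, the map
\[ \Map(X,Y)\rtarr\Map(\Omega^VX,\Omega^VY) \]
is an equivalence. The space of maps from $X$ to $Y$ in $\Del_V(Z)$ is one of its fibers, so it is contractible.

It remains to show that $\Del_V(Z)$ is nonempty. We construct $X^{(j)}$ with $\Omega^VX^{(j)}\simeq Z_{\geq j}$ by downward induction on $j$, starting with $X^{(j)}=0$ for $j>\dim V$. Suppose given $X^{(j+1)}$. By Lemma \ref{pure}(ii), there is a pure $Y$ of weight $j$ with $\Omega^VY\simeq Z_j$. The object $Z_{\geq j}$ is the fiber of a map
\[ \partial\colon\Omega^VX^{(j+1)}\simeq Z_{\geq j+1}\rtarr\Sigma Z_j\simeq\Omega^V\Sigma Y. \]
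Since $Z_{\geq j+1}^K\simeq Z^K$ for $d(K)>j$, the claim $(*)$ gives a map $\partial'\colon X^{(j+1)}\rtarr\Sigma Y$ with $\Omega^V\partial'\simeq\partial$. Let $X^{(j)}$ be the fiber of $\partial'$. At the end of the induction we have $\Omega^VX^{(0)}\simeq Z$.
\end{proof}

\section{Machines on a general input category}\label{secabs}

Here we isolate the features of $\cM(\sC)$ that the argument uses and apply the delooping theorem. The results of this section hold for all universes.

\subsection{The classical machine and its lifts}

An $\infty$-category is \emph{semiadditive} if it is pointed and has finite products that are also coproducts.

\begin{defn}\label{input}
An \emph{input category} is a semiadditive $\infty$-category $\cM$ with a functor $u\colon\cM\rtarr\cS_G$ such that each functor $u(-)^K$ is corepresented by an object $C_K$. The fold maps make each $(uX)^H$ a Hopf space. We define $\Mach(\cM,U)$ as in Definition \ref{machine}, with $\cM$ in place of $\cM(\sC)$.
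\end{defn}

We use the following result of \cite[\S2]{GGN}. If $\cM$ is semiadditive and $\mathcal D$ has finite products, then the forgetful functor induces an equivalence
\begin{equation}\label{GGN}
\Fun^\times(\cM,\CMon(\mathcal D))\simeq\Fun^\times(\cM,\mathcal D)
\end{equation}
between $\infty$-categories of functors that preserve finite products. In particular, $u$ lifts uniquely to presheaves of $E_\infty$ spaces. The \emph{classical machine} is the functor
\[ Z\colon\cM\rtarr\Cl_G,\qquad Z(X)^H=((uX)^H)^{\gp}. \]
It preserves finite products.

\begin{prop}\label{lifts}
The $\infty$-category $\Mach(\cM,U)$ is equivalent to the fiber over $Z$ of
\[ i^*\colon\Fun(\cM,\Sp_G^U)\rtarr\Fun(\cM,\Cl_G). \]
\end{prop}

\begin{proof}
A machine $E$ preserves finite products. To see this, apply Lemma \ref{gc} on fixed points to the map $E(\prod X_i)\rtarr\prod EX_i$, using that a finite product of group completions is a group completion. An object of the fiber also preserves finite products, since $Z$ does and $i^*$ is conservative.

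For any $E$ that preserves finite products, \eqref{GGN} and adjunction give an equivalence
\[ \Map(u,\Omega^\infty E)\simeq\Map(Z,i^*E), \]
natural in $E$. By Lemma \ref{gc}, a pair $(E,\nu)$ is a machine exactly when the corresponding map $Z\rtarr i^*E$ is an equivalence.
\end{proof}

\begin{thm}\label{criterion}
Let $\cM$ be an input category. Suppose that
\begin{equation}\label{complete}
R_V^HZ(C_K)=0
\end{equation}
for all finite dimensional $V\subset U$ and all $H,K$ with $\dim V^K>\dim V^H$. Then $\Mach(\cM,U)$ is contractible.
\end{thm}

\begin{proof}
Let $\cE=\Fun(\cM,\Sp)$, so that $\Fun(\cM,\Cl_G)=\Cl_G(\cE)$. We regard $Z$ as an object of $\Cl_G(\cE)$. If $F\in\cE$ preserves finite products, then adjunction, \eqref{GGN}, and the Yoneda lemma give
\[ \Map_\cE(Z^K,F)\simeq\Map(u(-)^K,\Omega^\infty F)\simeq\Omega^\infty F(C_K). \]
The functor $R_V^HZ$ is a limit of functors $Z^L$, so it and its suspensions preserve finite products. Taking $F$ to be these suspensions, we see that \eqref{complete} says exactly that $Z$ is $V$-separated.

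By Proposition \ref{lifts} and \eqref{tower}, and because fibers commute with limits,
\[ \Mach(\cM,U)\simeq\lim_n\Del_{V_n}(Z). \]
Every term is contractible by Theorem \ref{deloop}.
\end{proof}

\subsection{Uniqueness for an arbitrary universe}

\begin{thm}\label{BPQ}
Suppose that an input category $\cM$ admits a machine $E$ such that $EC_K\simeq\Sigma^\infty G/K_+$ in $\Sp_G^U$ for all $K$. Then $\Mach(\cM,U)$ is contractible.
\end{thm}

\begin{proof}
We verify \eqref{complete}. Since $Z\simeq i^*E$, we have
\[ R_V^HZ(C_K)\simeq\map_H(\Sigma^\infty\tilde E\cP_H,\Sigma^\infty G/K_+), \]
computed in $H$-spectra indexed on $U$. As an $H$-space, $G/K$ is a finite $H$-CW complex. Its isotropy groups $J=H\cap gKg^{-1}$ satisfy $d(J)\geq d(K)>d(H)$. It therefore suffices to prove that $\map_H(\Sigma^\infty\tilde E\cP_H,Y)=0$ for $Y=\Sigma^\infty H/J_+$ with $J\in\cP_H$.

Let $V'$ be the orthogonal complement of $V^H$, and let $a\colon S^0\rtarr S^{V'}$ be the inclusion. Checking fixed points shows that $a\wedge\tilde E\cP_H$ is an $H$-equivalence. Since $S^{V'}$ is invertible in $H$-spectra indexed on $U$, both arrows in
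\[ \map_H(\tilde E\cP_H,Y)\rtarr\map_H(S^{V'}\wedge\tilde E\cP_H,S^{V'}\wedge Y)\xrightarrow{\ a^*\ }\map_H(\tilde E\cP_H,S^{V'}\wedge Y) \]
are equivalences; we have omitted $\Sigma^\infty$ from the notation. The composite is induced by $a\wedge Y$. That map is null because $(V')^J\neq0$. Hence all three spectra vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
The connective objects of $\Sp_G^U$ form an input category with $u=\Omega^\infty$ and $C_K=\Sigma^\infty G/K_+$. The inclusion is a machine to which Theorem \ref{BPQ} applies. A group completion of a grouplike Hopf space is an equivalence. Conversely, if $\Omega^\infty\simeq\Omega^\infty F$, then $F$ preserves finite products, so the equivalence is a Hopf map by \eqref{GGN}. Thus the pairs in the statement are exactly the machines.
\end{proof}

\section{Machines on algebras over an operad}\label{secop}

We now prove Theorem \ref{MAIN}. We need two facts about algebras, both proved in Section \ref{sectech}. The first is a space level form of the Wirthm\"uller isomorphism.

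\begin{prop}\label{wedge}
Let $T$ be an admissible $H$-set and let $A\rtarr T$ be a map of $H$-spaces with fibers $A_t$. Let
\[ w\colon\bC A\rtarr\prod_{t\in T}\bC A_t \]
be the map of algebras that sends $a\in A_t$ to $a$ in the $t$th coordinate and to the basepoint in the others. Then $w$ is a weak $H$-equivalence, where $h\in H$ carries the factor indexed by $t$ to the factor indexed by $ht$.
\end{prop}

\begin{prop}\label{isinput}
The $\infty$-category $\cM(\sC)$ is an input category with $C_K=\bC(G/K)$. Its finite products are the products of algebras.
\end{prop}

The fixed point operad $\sC^G$ is a nonequivariant $E_\infty$ operad, and it acts naturally on all fixed point spaces of a $\sC$-algebra. This gives a lift of $u$ to presheaves of $E_\infty$ spaces that preserves finite products. By \eqref{GGN}, it is the lift used in Section \ref{secabs}. In particular, the two Hopf structures on $X^H$ agree, and $Z(X)^H$ is the spectrum associated to the $\sC^G$-space $X^H$. The same formula defines $Z$ on algebras in $H$-spaces, compatibly with restriction to subgroups.

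\subsection{The proof of existence and uniqueness}

Suppose that $U$ is $\sC$-admissible. We verify \eqref{complete}. Let $V\subset U$ and $d(K)>d(H)$.

The $G$-orbits in $U$ are finite, so $G_0$ acts trivially on $V$. Put $K'=KG_0$. Then $G/K'$ is finite and $d(K')=d(K)$. If $J$ is the isotropy group in $H$ of a point of $G/K'$, then $d(J)\geq d(K')>d(H)$. We may therefore choose $v\in V^J\setminus V^H$ and map the $H$-orbit of that point onto $Hv$. The set $Hv$ is admissible, and the isotropy group $H_v$ lies in $\cP_H$.

Doing this for each $H$-orbit of $G/K'$, we obtain an $H$-map
\[ G/K\rtarr G/K'\rtarr T=\coprod_iH/M_i \]
with each $M_i\in\cP_H$. The set $T$ is admissible by Lemma \ref{closure}. Let $A_i$ be the fiber over $eM_i$. Proposition \ref{wedge} gives a weak $H$-equivalence of algebras from $\bC(G/K)$ to the product of the algebras coinduced from the $M_i$-algebras $\bC A_i$.

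The functor $Z$ commutes with coinduction along an inclusion $M\subset H$ of finite index. Indeed, the $L$-fixed points of an object coinduced from $M$ form a finite product, indexed on $L\backslash H/M$, of fixed points of the original object, and $(-)^{\gp}$ preserves finite products. By the adjunction between restriction and coinduction,
\[ R_V^HZ(C_K)\simeq\prod_iZ(\bC A_i)\big(\tilde E\cP_H|_{M_i}\big). \]
This vanishes, since $\tilde E\cP_H$ is $M_i$-contractible. By Theorem \ref{criterion}, $\Mach(\sC,U)$ is contractible. \qed

\subsection{The proof of nonexistence}

Fix $H\subset G$ and $v\in U$. Put $K=H_v$, $W=N_HK/K$, and $m=\dim W$. The following lemma is a special case of the double coset formula for the dimension shifting transfer; compare \cite{LMS}. We include a proof that is visibly valid in an incomplete universe.

\begin{lem}\label{transfer}
There is a class $\theta\in\pi_m(\Sigma^\infty W_+)$ with the following properties.
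\begin{enumerate}[(i)]
\item Its Hurewicz image is a fundamental class of $W$ for some orientation, and is $\sum_{w\in W}[w]$ if $m=0$.
\item Let $Y\in\Sp_G^U$ satisfy $Y^L=0$ for all proper subgroups $L$ of $K$, and let $y\in\pi_0Y^K$. Let $\theta y\in\pi_mY^K$ be the image of $\theta$ under the orbit map $\Sigma^\infty W_+\rtarr Y^K$ of $y$. Then $\theta y$ is the restriction of an element of $\pi_mY^H$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $V\subset U$ containing $v$. As a $K$-representation, write $V=N\oplus T$, where $T$ is the tangent space of $Hv$ at $v$. Since $(H/K)^K=W$, we have $T^K\cong\mathbb R^m$. Let $c\colon S^V\rtarr H_+\wedge_KS^N$ be the Pontryagin--Thom collapse. Define $\theta$ to be the stable class of
\[ S^{V^K}\wedge S^{T^K}\xrightarrow{\ c^K\wedge1\ }W_+\wedge S^{N^K}\wedge S^{T^K}=W_+\wedge S^{V^K}\xrightarrow{\ s\ }W_+\wedge S^{V^K}, \]
where $s(w,x)=(w,wx)$. This is the collapse map for a normal framing of $Wv\subset V^K\times T^K$, so it represents a fundamental class. If $m=0$, then near $wv$ it sends $wv+x$ to $(w,x)$, up to positive rescaling. Every point then counts with sign $+1$. This proves (i).

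Represent $Y$ by an $\Omega$-$G$-spectrum and let $B=Y(V)$, so that $\Omega^\infty Y\simeq\Omega^VB$. The restriction of $Y$ to a proper subgroup $L$ of $K$ is trivial, so $B^L$ is weakly contractible. Hence passage to fixed points is a $W$-map
\[ (\Omega^VB)^K\rtarr\Omega^{V^K}B^K \]
and a weak equivalence. Represent $y$ by a $K$-map $y\colon S^V\rtarr B$. Follow $c\wedge1$ by the $H$-map
\[ (H_+\wedge_KS^N)\wedge S^{T^K}\rtarr B,\qquad(h,n,t)\mapsto h\,y(n+t), \]
where $H$ acts trivially on $S^{T^K}$. The composite is an element of $\pi_mY^H$. On $K$-fixed points it is $s\circ(c^K\wedge1)$ followed by the map $(w,x)\mapsto w\,y(w^{-1}x)$. The latter is adjoint to the orbit map of $y$, which proves (ii).
\end{proof}

Now suppose that a machine $E$ exists, so that $i^*E\simeq Z$. We must show that $H/K$ is finite and admissible.

Let $A=G/K$ and $A'=E\cF\times A$, where $\cF$ is the family of subgroups of $G$ that contain no conjugate of $K$. Define
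\[ Y=\mathrm{cofiber}\,(E\bC A'\rtarr E\bC A). \]
A proper subgroup $L$ of $K$ lies in $\cF$. So $A'\rtarr A$ is a weak $L$-equivalence, and $Y^L=0$.

To detect classes in $\pi_*Y^K$, define a map to the free topological abelian group on $A^K$ by
\[ \kappa\colon(\bC A)^K\rtarr\bZ[A^K],\qquad\kappa[c,a]=\sum_{s\in S^K}a(s), \]
where $a\colon S\rtarr A$. It is continuous by Lemma \ref{orbits}. It is a map of $\sC^G$-spaces when the operad acts on the target by addition. It vanishes on $(\bC A')^K$, since $(A')^K$ is empty. The induced map of spectra therefore extends over the cofiber $Y^K$. By the Dold--Thom theorem we obtain a homomorphism
\[ \kappa_*\colon\pi_*Y^K\rtarr H_*(A^K;\bZ). \]
The unit $A\rtarr\bC A$ gives a map $\Sigma^\infty A^K_+\rtarr Y^K$, compatible with the action of $W$, whose composite with $\kappa_*$ is the Hurewicz homomorphism.

Let $y\in\pi_0Y^K$ be the class of $eK\in A^K$. Then $\kappa_*(\theta y)$ is the image of the class in Lemma \ref{transfer}(i) under the inclusion $W\subset N_GK/K=A^K$. If $H=G$, this inclusion is the identity. If $m=0$, the image has augmentation $|W|$. In both cases $\kappa_*(\theta y)\neq0$, and Lemma \ref{transfer}(ii) shows that
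\begin{equation}\label{nonzero}
\text{the composite }\ \pi_mY^H\rtarr\pi_mY^K\xrightarrow{\ \kappa_*\ }H_m(A^K;\bZ)\ \text{ is nonzero.}
\end{equation}

First take $H=G$. If $G/K$ were infinite, no nonempty finite $G$-set would map to $A$ or $A'$. Then $(\bC A)^G$ and $(\bC A')^G$ would be points and $Y^G$ would vanish, contradicting \eqref{nonzero}. So all $G$-orbits in $U$ are finite.

Now let $H$ be arbitrary. We know that $H/K$ is finite, so $m=0$ and \eqref{nonzero} applies. Since $Z(\bC A')^H$ is connective, $\pi_0Y^H$ is generated by the classes of points $[c,a]\in(\bC A)^H$. By \eqref{nonzero}, there is an admissible $H$-set $S$ with an $H$-map $a\colon S\rtarr G/K$ and a point $s\in S^K$. Then
\[ K\subset H_s\subset G_{a(s)}. \]
The last group is conjugate to $K$, so it has the same dimension and number of components as $K$. Both inclusions are therefore equalities. Thus $H/K\cong Hs$ is an $H$-subset of $S$, and it is admissible by Lemma \ref{closure}. This completes the proof of Theorem \ref{MAIN}, and Corollary \ref{Lie} follows. \qed

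\section{The point-set uniqueness theorem}\label{secpt}

A machine in the sense of \cite{MMO} is a functor $\bE$ to connective positive $\Omega$-$G$-spectra together with a natural map to $\bE X(0)$ whose composite to $\Omega\bE X(\mathbb R)$ is a group completion. Such a functor takes weak equivalences to stable equivalences, by Lemma \ref{gc}. It therefore induces a machine in our sense. In this section we convert an equivalence of induced machines into a chain of point-set maps.

\begin{prop}\label{chain}
Let $\bE$ and $\bE'$ be functors from $\sC$-algebras to orthogonal $G$-spectra indexed on $U$. Suppose that both induce functors $\cM(\sC)\rtarr\Sp_G^U$ that underlie machines. Then $\bE$ and $\bE'$ are joined by a finite chain of natural stable equivalences.
\end{prop}

\begin{proof}
Choose a cardinal $\lambda$ at least as large as the continuum and as each $\sC(n)$. Let $\cA$ be a skeleton of the category of algebras of cardinality at most $\lambda$.

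For a small category $\cA$ and a complete model category, the localization of the category of $\cA$-diagrams at the objectwise weak equivalences is the $\infty$-category of $\cA$-diagrams in the localization \cite[Theorem 7.9.8]{Cis}. So, by Theorem \ref{MAIN}, the restrictions $\bE|_\cA$ and $\bE'|_\cA$ are joined by a chain of natural stable equivalences.

For a functor $T$ from $\cA$ to orthogonal $G$-spectra and any algebra $X$, put
\[ \widehat T(X)=\hocolim_{(Y\to X)\in\cA/X}QT(Y). \]
Here $Q$ is a functorial cofibrant replacement, and the homotopy colimit is given by the Bousfield--Kan formula. This is functorial in $X$ and $T$, and it preserves objectwise stable equivalences in $T$. It remains to show that the natural map $\widehat{\bE|_\cA}(X)\rtarr\bE X$ is a stable equivalence, since the same argument then applies to $\bE'$.

Choose a representation of $(X,*)$ as a $G$-NDR pair. Any subset of $X$ of cardinality at most $\lambda$ lies in a subset of cardinality at most $\lambda$ that is closed under $G$, the operad action, and the NDR homotopy. With its compactly generated subspace topology, such a subset is a nondegenerately based algebra. It follows that $\cA/X$ is filtered. It also follows that the singular complex of $X^H$ is the colimit over $\cA/X$ of the singular complexes of the $Y^H$.

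Thus $X^H$ is the filtered colimit of the $E_\infty$ spaces $Y^H$, and $Z(X)$ is the colimit of the $Z(Y)$. Now $i^*\bE\simeq Z$, and $i^*$ is conservative and preserves filtered colimits. The conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MT}]
Let $\sC$ be the equivariant Barratt--Eccles operad of \cite{GM}. It is a genuine $E_\infty$ operad in the sense of Definition \ref{Ninf}, so the complete universe is $\sC$-admissible.

We use the comparison of inputs in \cite[\S\S4.2, 4.4, 5.5]{MMO}, which passes through $\sF$-$G$-spaces and the category of operators of $\sC$. It gives a functor $\Phi$ from $\mathbb F_\bullet$-special $\sD$-$G$-spaces to $\sC$-algebras and a functor $\Theta$ in the other direction. Both preserve weak equivalences, and both preserve underlying Hopf $G$-spaces up to natural chains of weak equivalences. Their composites are joined to the identity functors by natural chains of weak equivalences.

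The localization of the category of $\mathbb F_\bullet$-special $\sD$-$G$-spaces is therefore equivalent to $\cM(\sC)$ over $\cS_G$. By Theorem \ref{MAIN}, its $\infty$-category of machines is contractible. The functor $\bE'=\mathbb S_G\xi_*$ is a machine by \cite[\S\S3.4, 4.4]{MMO}, and the last statement of the theorem follows. Proposition \ref{chain} supplies the middle link in the natural chain
\[ \bE X\simeq\bE\Theta(\Phi X)\simeq\bE'\Theta(\Phi X)\simeq\bE'X.\qedhere \]
\end{proof}

\begin{rem}\label{incomplete}
Let $G$ be finite and let $X$ be an algebra over any $N_\infty$ operad $\sC$. The bar constructions $T_+\mapsto B(\bC(T\times-),\bC,X)$ form a $\Gamma$-space on finite $G$-sets. By Proposition \ref{wedge} and the argument of Section \ref{secsemi}, it satisfies the Segal condition for admissible $T$. Any Segal machine that accepts such input, for example one of those in \cite{Ban}, therefore gives a machine on $\sC$-algebras. Theorem \ref{MAIN} identifies it with the operadic machine for the same universe.
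\end{rem}

\section{Proofs of technical results about algebras}\label{sectech}

We prove Propositions \ref{wedge} and \ref{isinput} here. Neither proof depends on Sections \ref{secdel} through \ref{secpt}.

\subsection{The proof of Proposition \ref{wedge}}

View a point $\phi\in T^n$ as a function $\{1,\dots,n\}\rtarr T$, and put
\[ \sC_T(n)=\coprod_{\phi\in T^n}\ \prod_{t\in T}\sC(\phi^{-1}(t)). \]
This is a Hausdorff $\Sigma_n$-free $(H\times\Sigma_n)$-space over $T^n$. Inserting the point of $\sC(0)$ gives an equivariant map $\delta\colon\sC(n)\times T^n\rtarr\sC_T(n)$ over $T^n$. The map $w$ is the coproduct over $n$ of the maps induced on $\Sigma_n$-orbits by
\[ \delta\times_{T^n}A^n\colon\sC(n)\times A^n\rtarr\sC_T(n)\times_{T^n}A^n. \]
By Lemma \ref{orbits}, it suffices to show that these maps are weak $(H\times\Sigma_n)$-equivalences. Since $T^n$ is discrete, it is enough to prove that
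\[ \sC(n)^\Gamma\rtarr\Big(\prod_{t\in T}\sC(\phi^{-1}(t))\Big)^\Gamma \]
is a weak equivalence whenever $\Gamma\subset H\times\Sigma_n$ fixes $\phi$.

If $\Gamma$ meets $\Sigma_n$ nontrivially, both sides are empty. Otherwise $\Gamma$ is the graph of an action of a subgroup $L\subset H$ on $S=\{1,\dots,n\}$, and $\phi\colon S\rtarr T$ is an $L$-map. The map becomes
\[ \sC(S)^L\rtarr\prod_{[t]\in T/L}\sC(S_t)^{L_t}. \]
Each side is empty or weakly contractible. Since $T$ is an admissible $L$-set, Lemma \ref{closure} says that one side is nonempty exactly when the other is. \qed

\subsection{The proof of Proposition \ref{isinput}}\label{secsemi}

Localization commutes with finite products of categories. Moreover, an adjunction in which both functors preserve weak equivalences descends to the localizations \cite[\S7.1]{Cis}. Applied to $(\bC,u)$, this shows that $\bC(G/K)$ corepresents $u(-)^K$. Applied to the diagonal and the product, it shows that products of algebras are products in $\cM(\sC)$. In the same way, the one-point algebra is both initial and terminal in $\cM(\sC)$. It remains to prove that products are coproducts.

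For an algebra $X$, let $B_*X$ be the usual simplicial algebra with $B_qX=\bC^{q+1}X$. Let $B'_*X$ be its degreewise coproduct with itself, so that
\[ B'_qX=\bC(\bC^qX\amalg\bC^qX). \]
The unit of $\bC$ is a $G$-cofibration by Definition \ref{Ninf}(i), and $\bC$ preserves $G$-cofibrations by the NDR arguments of \cite[Appendix]{MayGeo}. Hence all degeneracies are $G$-cofibrations, and both simplicial $G$-spaces are Reedy cofibrant.

Realization of Reedy cofibrant simplicial $G$-spaces preserves degreewise weak $G$-equivalences and degreewise $G$-cofibrations \cite[\S12]{MMO}. It also preserves finite products. The realizations $BX$ and $B'X$ are therefore nondegenerately based algebras. The augmentation $BX\rtarr X$ is a $G$-homotopy equivalence \cite[\S9]{MayGeo}. The projections give a map
\[ p\colon B'X\rtarr BX\times BX. \]
By Proposition \ref{wedge} for the trivial $G$-set with two elements, $p$ is the realization of a degreewise weak $G$-equivalence, so it is a weak $G$-equivalence.

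Combining $p^{-1}$ with the fold map $B'X\rtarr BX$, we obtain a natural transformation
\[ \mu_X\colon X\times X\rtarr X \]
of endofunctors of $\cM(\sC)$. The two inclusions $BX\rtarr B'X$ show that $\mu_X$ is unital on both sides.

Let $\iota_1$ and $\iota_2$ be the inclusions of the factors in $X\times Y$. By naturality and unitality, the composite $\mu_{X\times Y}\circ(\iota_1\times\iota_2)$ agrees with the identity after each projection, so it is homotopic to the identity. Now consider, for any algebra $Q$, the restriction map
\[ (\iota_1^*,\iota_2^*)\colon\Map(X\times Y,Q)\rtarr\Map(X,Q)\times\Map(Y,Q). \]
The map $(f,g)\mapsto\mu_Q\circ(f\times g)$ is a right homotopy inverse by unitality. It is also a left homotopy inverse, since the naturality of $\mu$ gives homotopies
\[ \mu_Q\circ(h\iota_1\times h\iota_2)\simeq h\circ\mu_{X\times Y}\circ(\iota_1\times\iota_2)\simeq h \]
that depend continuously on $h$. Thus $X\times Y$ is a coproduct. \qed

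\end{document}
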